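\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\js}{\mathcal{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Mirsky's inequality beyond the Frobenius norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1953, Hoffman and Wielandt showed that the Frobenius distance between the unitary orbits of two normal matrices is the cost of an optimal matching of their eigenvalues. We prove that the same is true, with constant one, for the Schatten $4$-norm. For unitary matrices we determine all the Schatten norms with this property: they are those with $2\le p\le\infty$. We also show that the operator norm version can fail when one matrix is self-adjoint and the other is normal. The positive results come from optimizing a transport problem over a trace space. They extend to finite factors and to nuclear $\js$-stable $\cs$-algebras.
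\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is \emph{Mirsky's problem} on the spectral variation of normal matrices. Given normal $a,b\in M_n$ with eigenvalues $(\alpha_i)$ and $(\beta_i)$, one asks for a permutation $\sigma$ such that $\diag(\alpha_i-\beta_{\sigma(i)})$ is no larger than $a-b$ in a given unitarily invariant norm \cite{Mirsky}. For the Schatten norm $\|x\|_p=\tau(|x|^p)^{1/p}$, where $\tau$ is the normalized trace, the proposed inequality is
\begin{equation}\label{eqn:mirsky}
W_p(a,b)\le\|a-b\|_p,
\end{equation}
where
\begin{equation}\label{eqn:matching}
W_p(a,b)=\min_{\sigma\in S_n}\Big(\frac1n\sum_{i=1}^n|\alpha_i-\beta_{\sigma(i)}|^p\Big)^{1/p},
\end{equation}
with a maximum in place of the mean if $p=\infty$. This quantity is the $p$-Wasserstein distance between the spectral measures. So (\ref{eqn:mirsky}) makes sense in any \emph{tracial von Neumann algebra} $(M,\tau)$, by which we mean a von Neumann algebra with a faithful normal tracial state.

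For self-adjoint matrices, (\ref{eqn:mirsky}) holds for every $p$ by the theorems of Weyl and Lidskii. For normal matrices, it holds for $p=2$ by the theorem of Hoffman and Wielandt \cite{HW}. It fails for $p<2$, even for unitaries (see \cite{Sunder} and Remark~\ref{remark:small}). Holbrook \cite{Holbrook} showed that it fails for $p=\infty$, and hence for all large $p$. There are positive results for special pairs: for all $p$ when $a-b$ is normal \cite{BH}, for $p\ge2$ when $a$ is self-adjoint and $b$ is skew-adjoint \cite{AB}, and for $p=\infty$ when both are unitary \cite{BD}. See \cite[Chapter VI]{Bhatia} for the history and \cite{Tang} for recent work on the operator norm. These results leave three questions which, to our knowledge, have remained open.
\begin{enumerate}[(I)]
\item\label{q1} Is $p=2$ the only exponent for which (\ref{eqn:mirsky}) holds for all normal matrices?
\item\label{q2} For unitaries, (\ref{eqn:mirsky}) holds at $p=2$ and $p=\infty$. Does it hold in between?
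\item\label{q3} Does it hold for $p=\infty$ if one of the two matrices is self-adjoint?
\end{enumerate}

We answer all three. The answer to Question~\ref{q1}, given in Theorem~\ref{thm:normal}, is no.

\begin{thm}\label{thm1}
If $a$ and $b$ are normal elements of a tracial von Neumann algebra, then
\[
W_4(a,b)\le\|a-b\|_4.
\]
For matrices, equality is possible only if $a$ and $b$ commute.
\end{thm}

For unitary matrices, Bhatia, Davis and McIntosh \cite{BDM} obtained (\ref{eqn:mirsky}) for all $p$ with an extra factor $\pi/2$. Theorem~\ref{thm:unitary} and Remark~\ref{remark:small} say exactly when no factor is needed, and so settle Question~\ref{q2}.

\begin{thm}\label{thm2}
Let $1\le p\le\infty$. Inequality \eqref{eqn:mirsky} holds for all pairs of unitaries in all tracial von Neumann algebras if and only if $p\ge2$. For matrices and $2<p<\infty$, equality is possible only if the two unitaries commute.
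\end{thm}

In the setting of Question~\ref{q3}, the inequality is known with a factor $\sqrt2$ (see \cite[Chapter VI]{Bhatia}). By Proposition~\ref{prop:example}, some factor is necessary.

\begin{thm}\label{thm3}
There are a real symmetric matrix $a\in M_3$ and a normal matrix $b\in M_3$ with $W_\infty(a,b)>\|a-b\|$.
\end{thm}

The $\cs$-algebraic form of the problem is taken from Jacelon \cite{Jacelon}. Building on \cite{JSV}, he measures unitary orbits in a $\cs$-algebra $A$ by solving transport problems over its space $T(A)$ of tracial states. He compares
\begin{equation}\label{eqn:uniform}
d_{\mathcal U,p}(a,b)=\inf_{u\in\mathcal U(A)}\sup_{\tau\in T(A)}\tau(|uau^*-b|^p)^{1/p}
\quad\text{with}\quad
\sup_{\tau\in T(A)}W_p(\mu_{a,\tau},\mu_{b,\tau}),
\end{equation}
where $\mu_{a,\tau}$ is the spectral measure of $a$ under $\tau$. For finite $p$, the spectrum in \cite{Jacelon} is an interval, and the lower bound is the self-adjoint case of (\ref{eqn:mirsky}) from \cite{HN}. Here we prove the lower bound as follows. Kantorovich duality turns (\ref{eqn:mirsky}) into the positivity of certain affine functions on the trace space of a universal $\cs$-algebra. At a minimizing extreme trace, the pair $(a,b)$ generates a factor and satisfies an Euler--Lagrange equation. For $p=4$, this equation forces the Hoffman--Wielandt coupling to be cheap enough, although for general pairs it is not. For unitaries, a second variation forces the factor to be $\cc$.

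Returning to (\ref{eqn:uniform}), we deduce the following. The case $p=2$ for normal elements of $\cs$-algebras is the subject of \cite{JaceloneHW}.

\begin{thm}\label{thm4}
Let $A$ be a separable, unital, nuclear, $\js$-stable $\cs$-algebra with $T(A)\ne\emptyset$. The two quantities in \eqref{eqn:uniform} are equal if $a,b\in A$ are normal and $p=4$, or if they are unitary and $2\le p<\infty$.
\end{thm}

We do not determine the full set of admissible exponents for general normal matrices. In particular, the range $2<p<4$ is left open.

The article is arranged as follows. In \S\ref{section:couplings}, we reduce (\ref{eqn:mirsky}) to pairs that realize the distance between their orbits. Theorems~\ref{thm1} and~\ref{thm2} are proved in \S\ref{section:normal} and \S\ref{section:unitary}. The counterexamples are in \S\ref{section:examples}, and Theorem~\ref{thm4} is proved in \S\ref{section:zstable}.

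\section{Couplings and closest pairs}\label{section:couplings}

In this section, $1\le p<\infty$ and $(M,\tau)$ is a tracial von Neumann algebra. We write $[x,y]=xy-yx$, and $\langle x,y\rangle=\tau(y^*x)$ for the inner product of $L^2(M,\tau)$.

\subsection{The Wasserstein distances}

A \emph{coupling} of Borel probability measures $\mu,\nu$ on a compact set $X\subseteq\cc$ is a probability measure on $X\times X$ with marginals $\mu$ and $\nu$. One defines
\[
W_p(\mu,\nu)^p=\min_\pi\int|z-w|^p\,d\pi(z,w),
\]
the minimum being over all couplings. By Kantorovich duality \cite[Theorem 5.10]{Villani},
\begin{equation}\label{eqn:duality}
W_p(\mu,\nu)^p=\sup\Big\{\int f\,d\mu+\int g\,d\nu\ \Big|\ f,g\in C(X,\rr),\ f(z)+g(w)\le|z-w|^p\Big\}.
\end{equation}
We put $W_\infty=\lim_{p\to\infty}W_p$. For normal $a,b\in M$, we abbreviate $W_p(\mu_{a,\tau},\mu_{b,\tau})$ to $W_p(a,b)$. In $M_n$, this agrees with (\ref{eqn:matching}) by Birkhoff's theorem on doubly stochastic matrices.

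Left multiplication by $a$ and right multiplication by $b$ are commuting normal operators on $L^2(M,\tau)$. Their joint spectral measure at the vector $1$ is a coupling $\pi_{a,b}$, characterized by
\begin{equation}\label{eqn:coupling}
\int f(z)g(w)\,d\pi_{a,b}(z,w)=\tau(f(a)g(b)).
\end{equation}
It satisfies $\int|z-w|^2\,d\pi_{a,b}=\|a-b\|_2^2$, which proves (\ref{eqn:mirsky}) for $p=2$. This is the argument of \cite{HW}.

The next fact is standard (compare \cite{HN}). It shows that in a factor, the inequalities of Theorems~\ref{thm1} and~\ref{thm2} compute the distance between unitary orbits.

\begin{proposition}\label{prop:factor}
If $M$ is a factor and $a,b\in M$ are normal, then
\[
\inf_{u\in\mathcal U(M)}\|uau^*-b\|_p\le W_p(a,b).
\]
\end{proposition}

\begin{proof}
For $M=M_n$, this follows from (\ref{eqn:matching}) by diagonalizing. Let $M$ be of type $\mathrm{II}_1$. Applying to $a$ and $b$ a finite-valued Borel function within $\varepsilon$ of the identity changes each side by at most $2\varepsilon$. So we may assume that there are finite spectral decompositions $a=\sum_i\alpha_ie_i$ and $b=\sum_j\beta_jf_j$. Given an optimal coupling $(\pi_{ij})$, split $e_i=\sum_je_{ij}$ and $f_j=\sum_if_{ij}$ into projections with $\tau(e_{ij})=\tau(f_{ij})=\pi_{ij}$. There is a unitary $u$ with $ue_{ij}u^*=f_{ij}$ for all $i,j$, and then $uau^*-b=\sum_{i,j}(\alpha_i-\beta_j)f_{ij}$.
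\end{proof}

\subsection{Closest pairs}

\begin{definition}
Normal elements $a,b\in M$ form a \emph{$p$-closest pair} if $\|a-b\|_p\le\|uau^*-b\|_p$ for every unitary $u\in M$.
\end{definition}

\begin{proposition}\label{prop:reduction}
Let $X\subseteq\cc$ be compact and nonempty. Suppose that \eqref{eqn:mirsky} holds for every $p$-closest pair that has spectra in $X$ and generates a finite factor. Then it holds for all normal elements with spectra in $X$, in every tracial von Neumann algebra.
\end{proposition}

\begin{proof}
Let $C=C(X)*C(X)$ be the universal unital $\cs$-algebra generated by two normal elements $\mathbf a,\mathbf b$ with spectra in $X$. Fix $f$ and $g$ as in (\ref{eqn:duality}), and set
\[
c=|\mathbf a-\mathbf b|^p-f(\mathbf a)-g(\mathbf b)\in C.
\]
Every pair as in the conclusion determines a tracial state on $C$. By (\ref{eqn:duality}), it is therefore enough to show that $\tau(c)\ge0$ for all $\tau\in T(C)$.

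The continuous affine function $\tau\mapsto\tau(c)$ attains its minimum at an extreme point $\tau_0$ of $T(C)$. In the GNS representation of $\tau_0$, the images $a,b$ of $\mathbf a,\mathbf b$ generate a finite factor $M$. For any unitary $u\in M$, the pair $(uau^*,b)$ determines a tracial state $\tau_u$ on $C$, and
\[
0\le\tau_u(c)-\tau_0(c)=\|uau^*-b\|_p^p-\|a-b\|_p^p.
\]
So $(a,b)$ is a $p$-closest pair. The hypothesis and (\ref{eqn:duality}) now give
\[
\tau_0(c)\ge W_p(a,b)^p-\tau_0(f(\mathbf a))-\tau_0(g(\mathbf b))\ge0.\qedhere
\]
\end{proof}

\section{Normal elements}\label{section:normal}

Fix normal elements $a,b$ of a tracial von Neumann algebra $(M,\tau)$, and write
\[
x=a-b,\qquad t=\tfrac12(a+b),\qquad D=[t^*,x],\qquad E=[t,x],\qquad N=x^*x+xx^*.
\]
Since $a$ and $b$ are normal,
\begin{equation}\label{eqn:de}
D=\tfrac12\big([a^*,b]^*-[a^*,b]\big)\quad\text{and}\quad E=-[a,b].
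\end{equation}
In particular, $D^*=-D$. We first compute the cost of the coupling $\pi_{a,b}$.

\begin{proposition}\label{prop:identity}
We have
\[
\|a-b\|_4^4=\int|z-w|^4\,d\pi_{a,b}+\|E\|_2^2-2\|D\|_2^2.
\]
\end{proposition}

\begin{proof}
Expand $\tau(x^*xx^*x)$ into sixteen terms $\pm\tau(v_1^*v_2v_3^*v_4)$ with $v_i\in\{a,b\}$, and expand $|z-w|^4$ in the same way. If the positions with $v_i=a$ are cyclically consecutive, then the two corresponding terms agree, by traciality and (\ref{eqn:coupling}). The only other words are $a^*ba^*b$ and its adjoint, and both occur with a plus sign. Hence, with $h=[a^*,b]$,
\[
\|a-b\|_4^4-\int|z-w|^4\,d\pi_{a,b}=2\re\big(\tau(a^*ba^*b)-\tau(a^{*2}b^2)\big)=\re\tau(h^2).
\]
By (\ref{eqn:de}), the skew-adjoint part of $h$ is $-D$, so $\re\tau(h^2)=\|h\|_2^2-2\|D\|_2^2$. Finally, $[a,\cdot\,]$ is a normal operator on $L^2(M,\tau)$ with adjoint $[a^*,\cdot\,]$. Therefore $\|h\|_2=\|[a,b]\|_2=\|E\|_2$.
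\end{proof}

The correction term can be negative: if $a$ and $b$ are self-adjoint, then $D=E$. We will show that it is nonnegative for closest pairs.

\begin{proposition}\label{prop:euler}
If $(a,b)$ is a $4$-closest pair, then
\begin{equation}\label{eqn:euler}
ND+DN=xE^*x-x^*Ex^*.
\end{equation}
\end{proposition}

\begin{proof}
Put $y=xx^*x$. For every skew-adjoint $k\in M$,
\[
0=\frac{d}{ds}\Big|_{s=0}\|e^{sk}ae^{-sk}-b\|_4^4=4\re\tau(y^*[k,a])=4\re\tau(k[a,y^*]).
\]
So $[a,y^*]$ is self-adjoint, that is, $[a,y^*]+[a^*,y]=0$. Direct expansion gives $[x,y^*]+[x^*,y]=0$. Since $t=a-x/2$, it follows that
\[
[t,y^*]+[t^*,y]=0.
\]
Now $[t,x^*]=-D^*=D$ and $[t^*,x^*]=-E^*$. By the Leibniz rule,
\begin{align*}
[t,y^*]&=Dxx^*+x^*Ex^*+x^*xD,\\
[t^*,y]&=Dx^*x-xE^*x+xx^*D.
\end{align*}
Adding these gives (\ref{eqn:euler}).
\end{proof}

One can regard $D$ as a Laplacian and $E$ as the trace-free part of a Hessian. The next estimate is then a noncommutative analogue of the Cordes condition for the planar $p$-Laplace equation, as used in \cite{MW}, which suggested it.

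\begin{proposition}\label{prop:cordes}
If \eqref{eqn:euler} holds, then $2\|D\|_2^2\le\|E\|_2^2$.
\end{proposition}

\begin{proof}
Let $L$ be the bounded positive operator $Lk=Nk+kN$ on $L^2(M,\tau)$. Let $k\in M$ be skew-adjoint, so that $\|x^*kx^*\|_2=\|xkx\|_2$. Since $\|Nk-kN\|_2^2\ge0$,
\begin{equation}\label{eqn:eight}
\begin{split}
\|Lk\|_2^2&\ge4\tau(k^*NkN)\\
&=4\big(\|xkx\|_2^2+\|x^*kx^*\|_2^2+\|xkx^*\|_2^2+\|x^*kx\|_2^2\big)\ge8\|xkx\|_2^2.
\end{split}
\end{equation}
Both $\langle xE^*x,k\rangle$ and $\langle x^*Ex^*,k\rangle$ have modulus $|\langle xkx,E\rangle|$. So (\ref{eqn:euler}) and (\ref{eqn:eight}) give
\begin{equation}\label{eqn:chain}
|\langle D,Lk\rangle|=|\langle LD,k\rangle|\le2|\langle xkx,E\rangle|\le2\|xkx\|_2\|E\|_2\le\tfrac1{\sqrt2}\|Lk\|_2\|E\|_2.
\end{equation}
For $\varepsilon>0$, apply this to the skew-adjoint element
\[
k_\varepsilon=(L+\varepsilon)^{-1}D=\int_0^\infty e^{-s\varepsilon}e^{-sN}De^{-sN}\,ds\in M.
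\]
As $\langle D,Lk_\varepsilon\rangle=\|Lk_\varepsilon\|_2^2+\varepsilon\langle k_\varepsilon,Lk_\varepsilon\rangle\ge\|Lk_\varepsilon\|_2^2$, we obtain
\[
\|L(L+\varepsilon)^{-1}D\|_2\le\tfrac1{\sqrt2}\|E\|_2.
\]
Letting $\varepsilon\to0$ finishes the proof, provided that $D$ is orthogonal to $\ker L$. To check this, let $q$ be the kernel projection of $N$, so that $\ker L=qL^2(M,\tau)q$. We have $xq=qx=0$, and hence $qDq=q(t^*x-xt^*)q=0$.
\end{proof}

\begin{theorem}\label{thm:normal}
For all normal $a,b\in M$, we have $W_4(a,b)\le\|a-b\|_4$. If $M=M_n$ and equality holds, then $ab=ba$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction}, we may assume that $(a,b)$ is a $4$-closest pair. The three propositions above then give
\begin{equation}\label{eqn:final}
W_4(a,b)^4\le\int|z-w|^4\,d\pi_{a,b}=\|a-b\|_4^4-\big(\|E\|_2^2-2\|D\|_2^2\big)\le\|a-b\|_4^4.
\end{equation}

Now let $a,b\in M_n$ satisfy $W_4(a,b)=\|a-b\|_4$. By the inequality just proved, they form a $4$-closest pair, so (\ref{eqn:final}) forces $\|E\|_2^2=2\|D\|_2^2$. Suppose that $E\ne0$. In finite dimensions, $k_\varepsilon$ converges to a skew-adjoint $k$ with $Lk=D$. For this $k$, equality holds throughout (\ref{eqn:chain}), and hence throughout (\ref{eqn:eight}). Thus $E$ is a scalar multiple of $xkx$, and $xkx^*=0$.

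The first of these facts shows that $E=tx-xt$ vanishes on $\ker x$. So $\ker x$ is invariant under $t$, and therefore under $a=t+x/2$ and $b=t-x/2$. Invariant subspaces of normal matrices are reducing, so $\ker x$ reduces $x$. Hence $x$ and $x^*$ have the same range. But then $xkx^*=0$ implies $xkx=0$, contradicting $E\ne0$.
\end{proof}

\section{Unitaries}\label{section:unitary}

Fix $2<p<\infty$, and let $\psi(z)=|z-1|^p$ on the unit circle $\TT$. This is a $C^2$ function. For functions on $\TT$, a prime denotes the derivative with respect to the angle $\theta$, where $z=e^{i\theta}$.

\begin{proposition}\label{prop:scalar}
The function $\psi'$ takes each value at most twice. If $\lambda_1\ne\lambda_2$ and $\psi'(\lambda_1)=\psi'(\lambda_2)$, then $\psi''(\lambda_1)+\psi''(\lambda_2)<0$.
\end{proposition}

\begin{proof}
We have $\psi=2^p|\sin(\theta/2)|^p$, so $\psi'$ is odd in $\theta$ and positive for $0<\theta<\pi$. Its zeros are $z=\pm1$, where $\psi''(1)=0$ and $\psi''(-1)=-2^{p-2}p$. By symmetry, it remains to consider a value $c>0$. For $0<\theta<\pi$ and $v=\tan(\theta/2)$, and with $m=p-1>1$,
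\[
\psi'=2^mp\,v^m(1+v^2)^{-p/2}\quad\text{and}\quad\frac{\psi''}{\psi'}=\frac12\Big(\frac mv-v\Big).
\]
So $\psi'$ is strictly increasing for $v<\sqrt m$ and strictly decreasing for $v>\sqrt m$. This proves the first assertion. If the value $c$ is taken at $v_1<\sqrt m<v_2$, then
\[
\psi''(\lambda_1)+\psi''(\lambda_2)=\frac c2(v_1+v_2)\Big(\frac m{v_1v_2}-1\Big),
\]
and we must show that $v_1v_2>m$.

Let $G(s)$ be the value of $\log\psi'$ at $v=\sqrt m\,e^s$. With $\rho=e^{2s}$, we have $\dot G(s)=m(1-\rho)/(1+m\rho)$, and so
\[
\dot G(s)+\dot G(-s)=\frac{m(m-1)(\rho-1)^2}{(\rho+m)(1+m\rho)}>0\qquad(s\ne0).
\]
Hence $G(s)>G(-s)$ for $s>0$. Write $v_j=\sqrt m\,e^{s_j}$, so that $s_1<0<s_2$. Then $G(s_2)=G(s_1)<G(-s_1)$. Since $G$ decreases on $(0,\infty)$, we get $s_2>-s_1$, as required.
\end{proof}

\begin{proposition}\label{prop:trivial}
If a $p$-closest pair of unitaries $a,b$ generates a finite factor $M$, then $M=\cc$.
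\end{proposition}

\begin{proof}
For self-adjoint $h\in M$ and $s\in\rr$, put
\[
w_s=b^*e^{ish}ae^{-ish},\qquad w=w_0,\qquad y=a^*ha-h,\qquad y_s=e^{ish}ye^{-ish}.
\]
Then $\frac{d}{ds}w_s=iw_sy_s$ and $\tau(y_s)=0$. The function
\[
F(s)=\tau(\psi(w_s))=\|e^{ish}ae^{-ish}-b\|_p^p
\]
has a minimum at $0$, and
\begin{equation}\label{eqn:derivative}
\dot F(s)=\tau(\psi'(w_s)y_s).
\end{equation}
Indeed, this formula holds by traciality when $\psi$ is replaced by a trigonometric polynomial, and it passes to $C^1$ limits.

\underline{Step 1}: first variation. By (\ref{eqn:derivative}), $\tau(\psi'(w)(a^*ha-h))=0$ for every $h$. So $\psi'(w)$ commutes with $a$. It also commutes with $w$, and $a$ and $w$ generate $M$. Hence $\psi'(w)$ is a scalar $c$. By Proposition~\ref{prop:scalar}, the spectrum of $w$ has at most two points. If it has one point, then $M$ is abelian and we are done. Suppose then that
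\[
w=\lambda_1e_1+\lambda_2e_2,
\]
where $\lambda_1\ne\lambda_2$ and $e_1,e_2$ are nonzero projections with sum $1$.

\underline{Step 2}: second variation. The $C^1$ function $g=\psi'-c$ vanishes at $\lambda_1$ and $\lambda_2$. Choose a trigonometric polynomial $g_0$ that agrees with $g$ to first order at both points. The spectrum of $w_s$ lies within $O(|s|)$ of $\{\lambda_1,\lambda_2\}$, so $\|(g-g_0)(w_s)\|=o(|s|)$. Let $\Gamma$ be the derivative of $g_0(w_s)$ at $s=0$. Differentiating monomials gives $e_j\Gamma e_j=g_0'(\lambda_j)e_jye_j$ and
\[
e_j\Gamma e_l=\frac{g_0(\lambda_j)-g_0(\lambda_l)}{\lambda_j-\lambda_l}\,i\lambda_je_jye_l=0\qquad(j\ne l).
\]
Therefore $g(w_s)/s\to\sum_j\psi''(\lambda_j)e_jye_j$ in norm. Since $\dot F(s)=\tau(g(w_s)y_s)$, we conclude that
\begin{equation}\label{eqn:second}
0\le\ddot F(0)=\psi''(\lambda_1)\|e_1ye_1\|_2^2+\psi''(\lambda_2)\|e_2ye_2\|_2^2.
\end{equation}

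\underline{Step 3}: choice of direction. Take $h=e_1$, so that $y=f-e_1$ for the projection $f=a^*e_1a$. Then $y^2$ commutes with $e_1$, and
\[
e_1ye_1=-e_1y^2,\qquad e_2ye_2=e_2y^2,\qquad y^3=f-e_1+e_1fe_1-fe_1f.
\]
The last identity shows that $\tau(y^3)=0$. The first two show that $\tau(y^3)=\tau(e_2y^4)-\tau(e_1y^4)$ and that $\|e_jye_j\|_2^2=\tau(e_jy^4)$. So both squared norms in (\ref{eqn:second}) equal $\frac12\tau(y^4)$, and
\[
0\le\big(\psi''(\lambda_1)+\psi''(\lambda_2)\big)\tau(y^4).
\]
By Proposition~\ref{prop:scalar}, $y=0$. Thus $e_1$ commutes with $a$ as well as with $w$. It is a nontrivial central projection, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:unitary}
For unitaries $a,b$ in a tracial von Neumann algebra, \eqref{eqn:mirsky} holds for all $2\le p\le\infty$. If $a,b\in M_n$ and equality holds for some $2<p<\infty$, then $ab=ba$.
\end{theorem}

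\begin{proof}
For $2<p<\infty$, combine Proposition~\ref{prop:trivial} with Proposition~\ref{prop:reduction} for $X=\TT$, noting that (\ref{eqn:mirsky}) is trivial in $\cc$. The endpoints follow by taking limits in $p$.

If equality holds in $M_n$, then $(a,b)$ is a $p$-closest pair. The algebra $\cs(a,b)$ is a direct sum of matrix algebras, and the image of $(a,b)$ in each summand is again a $p$-closest pair. By Proposition~\ref{prop:trivial}, every summand is $\cc$.
\end{proof}

\section{Examples}\label{section:examples}

\begin{remark}\label{remark:small}
The following classical example completes the proof of Theorem~\ref{thm2}. The unitaries
\[
a=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad b=\begin{pmatrix}0&i\\i&0\end{pmatrix}
\]
have eigenvalues $\pm1$ and $\pm i$, so $W_p(a,b)=\sqrt2$ for every $p$. The singular values of $a-b$ are $2$ and $0$, so $\|a-b\|_p=2^{1-1/p}$. Hence (\ref{eqn:mirsky}) fails for $p<2$. The example also shows that at $p=2$, equality does not force commutativity.
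\end{remark}

To prove Theorem~\ref{thm3}, we place the spectrum of $b$ far from the real axis. Let $r=10^4$, and set
\[
H=\begin{pmatrix}0&3&0\\3&0&4\\0&4&0\end{pmatrix},\quad
S=\diag(2,0,-1),\quad R=\diag(10,26,216),\quad Y=(r^2-R)^{1/2}.
\]

\begin{proposition}\label{prop:example}
The real symmetric matrix $a=S+H$ and the diagonal matrix $b=S+iY$ satisfy $\|a-b\|<r<W_\infty(a,b)$.
\end{proposition}

\begin{proof}
With $x=a-b=H-iY$, we have
\[
r^2-x^*x=R-H^2+i[H,Y-r],\quad\text{where}\quad
R-H^2=\begin{pmatrix}1&0&-12\\0&1&0\\-12&0&200\end{pmatrix}\ge\frac14.
\]
The lower bound holds because $\frac34\cdot\frac{799}4>144$. Also $\|H\|=5$ and $\|Y-r\|\le216/r$, so the commutator has norm at most $0.216$. Hence $\|x\|<r$.

The characteristic polynomial $\lambda^3-\lambda^2-27\lambda+23$ of $a$ takes the value $-3.832$ at $5.2$ and the value $2.039$ at $-5.1$. So $a$ has eigenvalues $\alpha_+>5.2$ and $\alpha_-<-5.1$. If $\beta_1,\beta_2$ are the first two diagonal entries of $b$, then
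\[
|\alpha_\pm-\beta_1|^2=(\alpha_\pm-2)^2+r^2-10>r^2,\qquad
|\alpha_\pm-\beta_2|^2=\alpha_\pm^2+r^2-26>r^2.
\]
Every matching of the two spectra pairs one of $\alpha_\pm$ with $\beta_1$ or $\beta_2$. Hence $W_\infty(a,b)>r$.
\end{proof}

\section{\texorpdfstring{$\js$-stable $\cs$-algebras}{Z-stable C*-algebras}}\label{section:zstable}

Let $A$ be as in Theorem~\ref{thm4}, and fix a free ultrafilter $\omega$ on $\mathbb N$. The \emph{uniform tracial ultrapower} $A^\omega$ is the quotient of $\ell^\infty(A)$ by the ideal of sequences $(x_n)$ with $\lim_\omega\sup_{\tau\in T(A)}\tau(x_n^*x_n)=0$. A \emph{limit trace} on it is one of the form $(x_n)\mapsto\lim_\omega\tau_n(x_n)$, with $\tau_n\in T(A)$.

By \cite[Proposition 2.3 and Theorem 3.8]{CETWW}, $A$ has \emph{complemented partitions of unity}. That is, if $c_1,\dots,c_l\in A_+$ and $\sup_{\tau\in T(A)}\min_j\tau(c_j)<\delta$, then there are projections $e_1,\dots,e_l\in A^\omega\cap A'$ with sum $1$ such that
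\begin{equation}\label{eqn:cpou}
\tau(e_jc_j)\le\delta\tau(e_j)\quad\text{for every $j$ and every limit trace $\tau$.}
\end{equation}
We use these in the usual way to glue unitaries that are nearly optimal at individual traces.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Write $W$ for the second quantity in (\ref{eqn:uniform}). Applying Theorem~\ref{thm:normal} or~\ref{thm:unitary} in each tracial GNS representation $\pi_\tau$ gives $W\le d_{\mathcal U,p}(a,b)$. For the converse, fix $\delta>W^p$, and put $c(h)=|e^{ih}ae^{-ih}-b|^p$ for self-adjoint $h$.

We claim that for each $\tau\in T(A)$, there is $h\in A_{sa}$ with $\tau(c(h))<\delta$. Every unitary in $\pi_\tau(A)''$ is an exponential. So by Kaplansky's density theorem, it suffices to find a unitary $u\in\pi_\tau(A)''$ with $\tau(|uau^*-b|^p)<\delta$. If $\tau$ is extreme, then Proposition~\ref{prop:factor} provides one.

For general $\tau$, let $(g_j)$ be a dense sequence in $A_{sa}$. By the extreme case, $\partial_e(T(A))$ can be partitioned into Borel sets $B_j$ such that $\sigma(c(g_j))<\delta$ for all $\sigma\in B_j$. In the central decomposition $\tau=\int\sigma\,d\nu(\sigma)$, these sets correspond to central projections $z_j\in\pi_\tau(A)''$ with sum $1$. The unitary $u=\sum_jz_j\pi_\tau(e^{ig_j})$ then satisfies
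\[
\tau(|uau^*-b|^p)=\sum_j\int_{B_j}\sigma(c(g_j))\,d\nu(\sigma)<\delta,
\]
which proves the claim.

By compactness of $T(A)$, there are $h_1,\dots,h_l\in A_{sa}$ with $\sup_\tau\min_j\tau(c(h_j))<\delta$. Choose projections $e_j$ as in (\ref{eqn:cpou}) for $c_j=c(h_j)$, and let $h=\sum_je_jh_j$. Then $c(h)=\sum_je_jc_j$, so $\tau(c(h))\le\delta$ for every limit trace. Lift $h$ to a bounded sequence $(h^{(n)})$ in $A_{sa}$, and choose $\tau_n\in T(A)$ maximizing $\tau(c(h^{(n)}))$. Then
\[
d_{\mathcal U,p}(a,b)^p\le\lim_\omega\tau_n(c(h^{(n)}))\le\delta.
\]
As $\delta>W^p$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
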